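# A likelihood ratio approach to sequential prediction under change points at constant cost per observation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we consider forecasters which compete on every time interval with the best fixed parameter for this interval. We show that this is possible at an amortized cost per observation that does not grow with the horizon $T$. For the logarithmic loss on a finite alphabet we construct a forecaster with running time $O(T)$ which attains Merhav's lower bound, including its constants, for every individual sequence and without knowing the number of change points. This answers a question of György, Linder and Lugosi (2012) for their leading example. The main tool is the sequential likelihood ratio statistic comparing the samples before and after a candidate change point. For convex Lipschitz losses in $\mathbb R^d$ we obtain regret of order $\sqrt{|I|\log(8T/|I|)}$ on all intervals $I$, with one projection and $O(d)$ amortized operations per round. This removes the overhead in running time which Lu and Hazan (2022) asked to reduce.

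## 1 Introduction

Predictions computed from a long stream of data can be very poor after a structural break. There is therefore a large literature on forecasters which perform almost as well as the best piecewise constant parameter chosen in hindsight. For finitely many parameters the problem is solved in linear time by Herbster and Warmuth (1998). For a continuum of parameters the usual approach is to start many copies of an estimator at different times and to aggregate them, so that the cost per observation is proportional to the number of copies. The resulting conflict between accuracy and cost has been studied mainly in two settings.

The first is prediction under the logarithmic loss, or equivalently lossless coding. Merhav (1993) showed that for $k$ symbols and $\kappa$ change points an excess loss of about
$$\Big(\frac{k-1}{2}(\kappa+1)+\kappa\Big)\log T \tag{1.1}$$
is unavoidable. Willems (1996) and Shamir and Merhav (1999) attained this bound with at least quadratic running time. The latter authors also gave schemes with a fixed cost per symbol, but their worst-case guarantees are polynomial in $T$. Methods with running time $O(T\log T)$ lose a factor $\log T$ in the regret [see Willems and Krom (1997), Hazan and Seshadhri (2009) and Veness et al. (2013) among others]. György et al. (2012) obtained the order of (1.1), with a constant proportional to $1/\gamma$, in time $O(T^{1+\gamma}\log T)$. They left open whether the optimal rate can be achieved in linear time if the class of parameters is large and the number of change points is unknown. Related trade-offs are given by Zhang et al. (2018) and Gokcesu and Gokcesu (2021), and recent work still relies on the schedule of Hazan and Seshadhri [see Li et al. (2026)].

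The second setting is online convex optimization. Daniely et al. (2015) introduced strongly adaptive methods, and Jun et al. (2017) obtained regret $O(\sqrt{|I|\log T})$ on every interval $I$ with about $\log T$ copies of gradient descent [see also Cutkosky (2020)]. Zhao et al. (2022) reduced the number of projections to one per round, but still update all copies. Lu and Hazan (2022) identified this overhead as the main open problem of the area. They used $O(\delta^{-1}\log\log T)$ copies at the price of the larger regret $O(|I|^{(1+\delta)/2}\sqrt{\log T})$, showed that the underlying look-back technique cannot go further, and asked whether another technique can.

In this paper we obtain linear running time in both settings without a loss in the regret. To our best knowledge this was not known in either case. Our starting point is the monitoring scheme of Dette and Gösmann (2018), who use the likelihood ratio principle to compare the estimate from all data before a candidate change point with the estimate from all data after it [see also Lai and Xing (2010)]. We use this comparison as a computational device for arbitrary sequences. If the statistic is large, an old estimator is provably useless and can be discarded. If it is small, the remaining estimators are so close to each other that their aggregate is described by a bounded number of moments. In contrast to the work cited above we therefore do not try to keep few estimators. We keep many, and visit almost all of them only rarely.

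Section 2 introduces the problem and its relation to change point testing. The logarithmic loss is treated in Section 3 and convex losses in Section 4. Section 5 discusses the limitations of the results, and all proofs are given in the appendix.

## 2 Sequential prediction and change point testing

Let $\Theta$ be a convex set and let the horizon $T$ be known. In round $t=1,\dots,T$ the forecaster chooses $x_t\in\Theta$, and then a loss function $f_t$ is revealed. No stochastic assumption is made. For an interval $I\subset\{1,\dots,T\}$ of consecutive rounds define
$$R_I(\theta)=\sum_{t\in I}\big(f_t(x_t)-f_t(\theta)\big),\qquad R_I=\sup_{\theta\in\Theta}R_I(\theta).$$
If $I_0,\dots,I_\kappa$ is a partition of $\{1,\dots,T\}$ into intervals, then $\sum_iR_{I_i}$ is the regret with respect to the best parameter sequence which is constant on each $I_i$.

As in the literature cited above, running time is the number of elementary operations on real numbers (arithmetic, comparisons, rounding, roots, logarithms and exponentials). The following example motivates our approach.

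**Example 2.1.** Let $y_1,\dots,y_T\in\{1,\dots,k\}$, let $\Theta$ be the probability simplex, and let $f_t(\theta)=-\log\theta_{y_t}$. Denote by $\hat\theta_J$ the empirical distribution of $(y_t)_{t\in J}$ and put
$$D_J(\theta)=|J|\,\mathrm{KL}(\hat\theta_J\,\|\,\theta).$$
For adjacent intervals $J,J'$ the log-likelihood ratio for a change between $J$ and $J'$, with both distributions unknown, is
$$\Lambda(J,J')=\min_{\theta\in\Theta}\big\{D_J(\theta)+D_{J'}(\theta)\big\}=D_J(\hat\theta_{J\cup J'})+D_{J'}(\hat\theta_{J\cup J'}). \tag{2.1}$$
We set $\Lambda(J,J')=0$ if one of the intervals is empty. The maximum of (2.1) over all splits is the multinomial version of the statistic from which Dette and Gösmann (2018) derive their detector. On the other hand, every forecaster with positive probabilities satisfies
$$R_J(\theta)=R_J-D_J(\theta). \tag{2.2}$$
The identity (2.2) shows that a good forecaster can have positive regret only on intervals where the detector stays below a threshold.

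**Proposition 2.2.** *In the situation of Example 2.1 let $H\ge0$. Assume that $R_J\le H$ for every proper subinterval $J$ of $I$, and that $R_I(\theta)>0$. Then all nonempty adjacent intervals $J,J'\subset I$ satisfy*
$$\Lambda(J,J')\le D_J(\theta)+D_{J'}(\theta)\le 4H .$$

## 3 The logarithmic loss

Throughout this section we consider Example 2.1 with fixed $k\ge2$. The symbol $C$ denotes constants depending only on $k$, and $|n|$ is the sum of the entries of a count vector $n$.

### 3.1 The forecaster

Define
$$b=\lceil\sqrt{\log T}\,\rceil,\quad H=kb^2,\quad \varepsilon=b^{-6},\quad m=b^{10},\quad N=b^{100},\quad M=b^{110},$$
and let $\pi_1=1/2$ and $\pi_t=1/(2T)$ for $t\ge2$.

For a count vector $n$ let $U$ have the Dirichlet distribution with parameters $n_1+\frac12,\dots,n_k+\frac12$. Its mean is the estimator of Krichevsky and Trofimov (1981),
$$\mu_a(n)=\frac{n_a+1/2}{|n|+k/2}.$$
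Sequential use of this estimator assigns to a word $a_1\dots a_r$ the probability
$$P_n(a_1\dots a_r)=\mathbb E[U_{a_1}\cdots U_{a_r}].$$
Given a centre $\vartheta\in\Theta$ with positive entries, we write $U_a=\vartheta_a(1+Z_a)$, expand the product and keep the terms of degree at most three:
$$\tilde P_n(a_1\dots a_r)=\vartheta_{a_1}\cdots\vartheta_{a_r}\sum_{A\subset\{1,\dots,r\},\ |A|\le3}\mathbb E\prod_{i\in A}Z_{a_i}. \tag{3.1}$$
The empty word has value one. As $\sum_a\vartheta_a=1$ and $\sum_a\vartheta_aZ_a=0$, we have
$$\sum_{a=1}^k\tilde P_n(a_1\dots a_ra)=\tilde P_n(a_1\dots a_r). \tag{3.2}$$

The rounds are divided into consecutive *epochs* of length $M$, and each epoch is divided into *batches*. A symbol is *frequent* for a batch if it has occurred at least $N$ times in the current epoch before this batch. A batch ends with the first round in which a symbol that is not frequent occurs, or the batch reaches length $m$, or the epoch ends.

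An *expert* has a starting time $\sigma$ and a weight $w>0$. Its count vector $n$ at the beginning of round $t$ is that of $y_\sigma,\dots,y_{t-1}$. An expert is either *short-term*, with an order in $\{0,\dots,109\}$, or *long-term*, with a rank in $\{0,1,\dots\}$. The *level* of a long-term expert is
$$\Big\lfloor \varepsilon^{-1}\sum_{a=1}^k\log(2n_a+1)\Big\rfloor .$$

**Algorithm 3.1.** Begin without experts and perform the following steps in round $t$.

- (*Renewal*) Let $i$ be the largest integer in $\{0,\dots,110\}$ such that $b^i$ divides $t-1$. Remove all short-term experts of order at most $i$. Give their total weight, plus $\pi_t$, to a new expert with starting time $t$. It is short-term of order $i$ if $i<110$, and long-term of rank $0$ otherwise.

- (*Merging, in the first round of a batch only*) While two long-term experts have the same rank and the same level, remove the older one, add its weight to the younger one and raise the rank of the latter by one.

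- (*Monitoring, in the first round of a batch only*) Let $\sigma_0<\sigma_1<\dots$ be the starting times of the long-term experts. If
$$\Lambda\big([\sigma_0,\sigma_j-1],[\sigma_j,t-1]\big)>4H\quad\text{for some } j\ge1, \tag{3.3}$$
delete the oldest expert together with its weight, and repeat this step. Otherwise fix for this batch the centre $\vartheta=\mu(n)$, where $n$ is the count vector of the oldest long-term expert.

- (*Prediction*) A short-term expert proposes $q=\mu(n)$. A long-term expert proposes
$$q_a=\frac{\tilde P_n(y_\tau\dots y_{t-1}a)}{\tilde P_n(y_\tau\dots y_{t-1})},$$
where $\tau$ is the first round of the current batch and $n$ is the count vector at the beginning of round $\tau$. Predict $x_t=\sum wq/\sum w$, with sums over all experts. After observing $y_t$, multiply each weight by $q_{y_t}/x_{t,y_t}$.

### 3.2 Asymptotic properties

**Theorem 3.2.** *There are constants $C$ and $T_0$, depending only on $k$, such that the following holds for $T\ge T_0$ and every sequence $y_1,\dots,y_T$. All proposals in Algorithm 3.1 are probability vectors with positive entries, and every interval $I=[s,t]$ satisfies*
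$$R_I\le\frac{k-1}{2}\log|I|+\mathbf 1\{s>1\}\log T+C\sqrt{\log T}\,\log\log T . \tag{3.4}$$

Summation gives the following result.

**Corollary 3.3.** *For $T\ge T_0$, every $\kappa\geq 0$ and every partition of $\{1,\dots,T\}$ into intervals $I_0,\dots,I_\kappa$,*
$$\sum_{i=0}^\kappa R_{I_i}\le\frac{k-1}{2}\sum_{i=0}^\kappa\log|I_i|+\kappa\log T+C(\kappa+1)\sqrt{\log T}\,\log\log T .$$

For fixed $\kappa$ and $\delta>0$ and large $T$, the theorem of Merhav (1993) shows that every forecaster has expected excess loss at least $1-\delta$ times (1.1) for some piecewise i.i.d. source with $\kappa$ change points. Corollary 3.3 is therefore asymptotically minimax, including the leading constant.

### 3.3 Implementation

A direct implementation would visit every long-term expert in every round. The common centre makes this unnecessary. If the word $a_1\dots a_r$ has count vector $n'$, then (3.1) gives
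$$\sum w\,\tilde P_n(a_1\dots a_r)=\vartheta_{a_1}\cdots\vartheta_{a_r}\sum_{\gamma\in\mathbb N_0^k,\ |\gamma|\le3}c_\gamma\prod_{a=1}^k\binom{n'_a}{\gamma_a},\qquad c_\gamma=\sum w\,\mathbb E\prod_{a=1}^kZ_a^{\gamma_a}. \tag{3.5}$$
Here the unindexed sums run over the long-term experts, with the weights and counts they have after the monitoring step. During a batch all these experts are thus represented by one cubic polynomial.

**Theorem 3.4.** *For $T\ge T_0$ the first $t$ predictions of Algorithm 3.1 can be computed with at most $C(t+M)$ operations, storing $O(\log^5T)$ numbers. In particular, the total running time is $O(T)$ for every sequence.*

**Remark 3.5.**

(a) If the horizon is unknown, run the algorithm on consecutive phases of lengths $T_i=T_0^{2^i}$. The logarithms of the lengths of the phases begun by time $t$ sum to $O(\log(t+1))$. Hence $R_{[s,t]}=O(\log(t+1))$, and by Theorem 3.4 the running time is still $O(t)$.

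(b) Several ingredients have predecessors. The weights are those of the specialist framework of Freund et al. (1997). Merging equal ranks is the rule of exponential histograms [see Datar et al. (2002)], and similar run lengths were merged heuristically by Wilson et al. (2010). Bifet and Gavaldà (2007) discard old data after a two-sample test. The expansion (3.1) is of the type studied by Bahadur (1961), and (3.5) resembles the multipole method of Greengard and Rokhlin (1987). Our contribution is to show that the statistic (2.1) controls deletion, merging and truncation simultaneously, for every individual sequence.

## 4 Convex losses

Now let $\Theta\subset\mathbb R^d$ be closed and convex with diameter at most $D$. The functions $f_t$ are convex, and in round $t$ the forecaster observes a subgradient $g_t$ of $f_t$ at $x_t$ with Euclidean norm $|g_t|\le G$. For the construction we translate and rescale such that $0\in\Theta$ and $D=G=1$.

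In Section 3 the detector was applied to the observations. Here we apply it to a sequence of residuals $\xi_t\in\mathbb R^{d+1}$ with partial sums $S_t=\xi_1+\dots+\xi_t$. Their nominal mean is zero, so the Gaussian likelihood ratio detector takes the one-sample form
$$\max_{s<t}\frac{|S_t-S_s|^2}{t-s}.$$
We choose the predictions such that this detector stays small. As before, each contribution is replaced by a polynomial of low degree, whose coefficients are fixed during a batch.

Let $j^*=\lceil\log_4T\rceil$ and define for $j=0,\dots,j^*$
$$\ell_j=j^*-j+1,\qquad n_j=4^j\ell_j,\qquad \eta_j=2^{-j-1},\qquad \Psi_j(X)=\cosh(\eta_j|X|).$$
At scale $j$ we divide the rounds into consecutive *blocks* of length $n_j$, and each block into batches of length $2^j$. Suppose that round $t$ lies in the $i$-th batch of its block, that the block begins with round $s+1$ and that the batch begins with round $u+1$. With $X=S_u-S_s$ put
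$$v_t^{(j)}=c_{j,i}\Big\{\nabla\Psi_j(X)+2\eta_j^2\,\Psi_j(X)\,(S_{t-1}-S_u)\Big\},\qquad c_{j,i}=8^{-\ell_j}(1+2^j\eta_j^2)^{-i}. \tag{4.1}$$

**Algorithm 4.1.** In round $t$ write $v_t=\sum_jv_t^{(j)}=(\lambda_t,z_t)\in\mathbb R\times\mathbb R^d$.

- If $\lambda_t\le0$, predict $x_t=0$ and put $\xi_t=(1/3,0)$.

- If $\lambda_t>0$, predict the Euclidean projection $x_t$ of $z_t/\lambda_t$ onto $\Theta$. Let $e_t$ be the unit vector in the direction $z_t/\lambda_t-x_t$, with $e_t=0$ if this difference vanishes. After observing $g_t$ put
$$\xi_t=\tfrac13\big((g_t+e_t)^\top x_t,\ -(g_t+e_t)\big).$$

**Theorem 4.2.** *For every sequence of losses and every interval $I$, Algorithm 4.1 satisfies*
$$R_I\le128\,GD\sqrt{|I|\log_2(8T/|I|)} .$$
*It needs at most one subgradient and one projection onto $\Theta$ per round, $O(dT)$ further operations in total, and memory $O(d\log T)$.*

Thus the running time is of the same order as that of a single run of gradient descent. For any partition into $\kappa+1$ intervals, the inequalities of Cauchy–Schwarz and Jensen give
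$$\sum_{i=0}^\kappa R_{I_i}\le128\,GD\sqrt{(\kappa+1)\,T\log_2\big(8(\kappa+1)\big)} .$$
A routine change of measure shows that the logarithm in Theorem 4.2 is necessary for every forecaster with the optimal rate on the whole horizon.

**Proposition 4.3.** *Let $\Theta=[0,1]$ and $f_t(x)=g_tx$ with $g_t\in\{-1,1\}$. Assume that a deterministic forecaster guarantees $R_{[1,T]}\le A\sqrt T$ for some $A\ge1$. If the integer $n\ge1$ satisfies $\log T\le n\le T/(32A)^4$, then there are losses and an interval $I$ of length $n$ with*
$$R_I\ge\tfrac1{32}\sqrt{n\log(T/n)} .$$

**Remark 4.4.** The passage to $\mathbb R^{d+1}$ is the lifting which relates regret to the approachability theorem of Blackwell (1956) [see Abernethy et al. (2011)]. The correction $e_t$ follows Cutkosky and Orabona (2018), and the hyperbolic cosine is the potential of Spencer (1977). Lazy updates were used by Jacobsen and Cutkosky (2022) for dynamic regret. The essential point here is the second term in (4.1). It compensates for the outdated coefficients even if the residuals in a batch are perfectly correlated, and its sum over all scales is again an affine function of $S_{t-1}$.

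## 5 Conclusion and outlook

We have shown that adaptation to an unknown number of change points increases the running time only by a constant factor, both for the logarithmic loss on a finite alphabet and for convex Lipschitz losses. In the first case the regret has the optimal leading constant, and in the second the optimal order.

The results have some limitations. The bounds on the running time are amortized, and the memory grows polylogarithmically with $T$. The exponents in Section 3 were chosen for a short proof and $T_0$ is extremely large, so Algorithm 3.1 settles the asymptotic question but is not a practical compressor. Finally, both constructions use the structure of the losses and are not black-box reductions for an arbitrary class of experts. It would be interesting to know for which other classes a linear running time is possible, and how much memory is needed.

## A Technical details

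### Proof of Proposition 2.2

The set $I\setminus(J\cup J')$ consists of at most two intervals. These intervals, as well as $J$ and $J'$, are proper subintervals of $I$. By (2.2),
$$0<R_I(\theta)\le2H+R_J(\theta)+R_{J'}(\theta)\le4H-D_J(\theta)-D_{J'}(\theta).$$
The assertion now follows from (2.1). $\square$

### Proof of Theorem 3.2

We need three lemmas. The first shows that the monitoring step keeps all long-term experts close to the centre. The second bounds the truncation error and the third the cost of merging. We always assume that $T$ is large in terms of $k$.

The Hellinger distance $h(p,q)=\big(\sum_a(\sqrt{p_a}-\sqrt{q_a})^2\big)^{1/2}$ satisfies
$$h^2(p,q)\le\mathrm{KL}(p\,\|\,q),\qquad h^2(p,q)\le\|p-q\|_1\le2 . \tag{A.1}$$
Let $K(n)$ be the probability which $P_0$ assigns to a word with count vector $n$. Then $P_n$ assigns $K(n+n')/K(n)$ to a word with count vector $n'$. With the convention $0\log0=0$ put
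$$F_\theta(n)=\sum_an_a\log\theta_a-\log K(n).$$
We have $F_\theta(0)=0$, and the classical bound for the Krichevsky–Trofimov estimator states that
$$F_\theta(n)\le\frac{k-1}{2}\log|n|+C\qquad\text{for all }\theta\in\Theta,\ |n|\ge1. \tag{A.2}$$

**Lemma A.1.** *After the monitoring step, the count vector $n$ of every long-term expert satisfies*
$$\Big|\sqrt{\vartheta_a/\mu_a(n)}-1\Big|\le C\sqrt{\frac{H}{n_a+1/2}},\qquad a=1,\dots,k.$$

*Proof.* The left-hand side is at most $h(\mu(n),\vartheta)/\sqrt{\mu_a(n)}$. So it suffices to prove
$$(|n|+k/2)\,h^2(\mu(n),\vartheta)\le CH. \tag{A.3}$$
This is trivial for the oldest expert, and it follows from (A.1) if $n=0$.

Otherwise let $J'$ be the sample of the expert and $J\cup J'$ the sample of the oldest expert. Since (3.3) fails, (2.1) and (A.1) give
$$|n|\,h^2(\hat\theta_{J'},\hat\theta_{J\cup J'})\le\Lambda(J,J')\le4H .$$
The vector $\mu(n)$ is a mixture of $\hat\theta_{J'}$ and the uniform distribution, and the latter has weight $(k/2)/(|n|+k/2)$. Hence $h^2(\mu(n),\hat\theta_{J'})\le k/|n|$. In the same way $h^2(\vartheta,\hat\theta_{J\cup J'})\le k/|n|$. The triangle inequality and $|n|+k/2\le k|n|$ yield (A.3). $\square$

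**Lemma A.2.** *Let $n$ be the count vector of a long-term expert after the monitoring step. Let $r\le m$, and let $a_1\dots a_r$ be a word in which $a_1,\dots,a_{r-1}$ are frequent. If $r\le3$, then $\tilde P_n$ and $P_n$ agree on this word. If $r\ge4$, then $\nu=\min_{i<r}n_{a_i}\ge N$ and*
$$\Big|\frac{\tilde P_n(a_1\dots a_r)}{P_n(a_1\dots a_r)}-1\Big|\le CHm^{9/2}\nu^{-3/2}\le\frac12 .$$

*Proof.* For $r\le3$ no term is omitted in (3.1). Let $r\ge4$. Every long-term expert starts no later than the current epoch, and so $\nu\ge N$.

We first bound the moments of $U$. Write $\mu=\mu(n)$, $\alpha=n_a+1/2$ and $Y=U_a/\mu_a-1$. Integration by parts for the beta density gives, for polynomials $\varphi$,
$$(|n|+k/2)\,\mathbb E[(U_a-\mu_a)\varphi(U_a)]=\mathbb E[U_a(1-U_a)\varphi'(U_a)].$$
Choosing $\varphi(U_a)=Y^{p-1}$ with even $p\ge2$, we obtain
$$\alpha\,\mathbb EY^p\le(p-1)\,\mathbb E[(1+Y)Y^{p-2}].$$
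For $p=2$ this shows $\mathbb EY^2\le1/\alpha\le2$. For general $p$, Hölder's inequality gives $\|Y\|_p^2\le(p/\alpha)(1+\|Y\|_p)$. If $p\le\alpha$, this implies first $\|Y\|_p\le2$ and then $\|Y\|_p^2\le3p/\alpha$.

Now $Z_a=(\mu_a/\vartheta_a)(1+Y)-1$. For $i<r$, Lemma A.1 and $\nu\ge N$ give $|\mu_{a_i}/\vartheta_{a_i}-1|\le C\sqrt{H/\nu}$. As $H\le m$ and $2m\le N$, it follows that
$$\|Z_{a_i}\|_{2m}\le\zeta:=C\sqrt{m/\nu}\quad(i<r),\qquad m\zeta\le\tfrac12 .$$
For the last symbol put $\rho=\mu_{a_r}/\vartheta_{a_r}$. Lemma A.1 yields $1\le CH\rho$, and therefore
$$1+\|Z_{a_r}\|_2\le2+\sqrt3\,\rho\le CH\rho .$$

Every set $A$ omitted in (3.1) contains at least three indices smaller than $r$. By Hölder's inequality,
$$\frac{|P_n(a_1\dots a_r)-\tilde P_n(a_1\dots a_r)|}{\vartheta_{a_1}\cdots\vartheta_{a_r}}\le\big(1+\|Z_{a_r}\|_2\big)\sum_{i=3}^{r-1}\binom{r-1}{i}\zeta^i\le CH\rho\,(m\zeta)^3 .$$
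On the other hand, $P_n(a_1\dots a_r)$ is a product of $r$ Krichevsky–Trofimov probabilities, and the $i$-th of them is at least $\mu_{a_i}/(1+m/N)$. Moreover $\mu_{a_i}/\vartheta_{a_i}=1+\mathbb EZ_{a_i}\ge1-\zeta$ for $i<r$. Hence
$$\frac{P_n(a_1\dots a_r)}{\vartheta_{a_1}\cdots\vartheta_{a_r}}\ge\rho\,(1-\zeta)^m(1+m/N)^{-m}\ge\rho/4 .$$
The quotient of the last two estimates gives the first inequality of the lemma. The second holds because $Hm^{9/2}N^{-3/2}=kb^{-103}$. $\square$

**Lemma A.3.** *Consider two long-term experts with the same level. Let $J'$ be the sample of the younger and $J\cup J'$ the sample of the older one, and let $n$ and $n+n'$ be their count vectors. Then $J$ and $J'$ are nonempty. If $\theta$ gives positive probability to all symbols occurring in $J\cup J'$, then*
$$F_\theta(n+n')-F_\theta(n)\le4\sqrt{6\,\varepsilon\,\Lambda(J,J')\,D_{J'}(\theta)}+2k\varepsilon .$$

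*Proof.* Equality of the levels implies $n'_a\le(e^\varepsilon-1)(n_a+1/2)$ for all $a$. As $n'_a$ is an integer, it vanishes if $n_a=0$. Consequently
$$n'_a\le3\varepsilon n_a\quad\text{for all } a,\qquad |n'|\le3\varepsilon|n| . \tag{A.4}$$
The starting times differ, so $n'\ne0$ and hence $n\ne0$. Write $p=\hat\theta_J$ and $q=\hat\theta_{J'}$. All sums below run over the symbols with $n_a>0$.

The digamma function satisfies $\psi(x)\le\log x\le\psi(x+1/2)$. Thus
$$\mathbb E\log U_a=\psi(n_a+\tfrac12)-\psi(|n|+\tfrac k2)\ge\log q_a-\frac{k}{2|n|}.$$
Applying Jensen's inequality to $K(n+n')/K(n)=\mathbb E\prod_aU_a^{n'_a}$ and using (A.4), we get
$$F_\theta(n+n')-F_\theta(n)\le|n'|\sum_ap_a\log\frac{\theta_a}{q_a}+2k\varepsilon .$$
Since $\log x\le2(\sqrt x-1)$ and $\sum_aq_a(\sqrt{\theta_a/q_a}-1)\le0$,
$$\begin{aligned}\sum_ap_a\log\frac{\theta_a}{q_a}&\le2\sum_a(p_a-q_a)\Big(\sqrt{\theta_a/q_a}-1\Big)\\&=2\sum_a\Big(1+\sqrt{p_a/q_a}\Big)\big(\sqrt{p_a}-\sqrt{q_a}\big)\big(\sqrt{\theta_a}-\sqrt{q_a}\big).\end{aligned}$$
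By (A.4), both $1$ and $p_a/q_a$ are at most $3\varepsilon|n|/|n'|$. The Cauchy–Schwarz inequality therefore gives
$$|n'|\sum_ap_a\log\frac{\theta_a}{q_a}\le4\sqrt{3\varepsilon|n||n'|}\;h(p,q)\,h(q,\theta).$$
Finally, (A.1) yields $|n|h^2(q,\theta)\le D_{J'}(\theta)$ and, as $|n'|\le|n|$,
$$\Lambda(J,J')\ge|n'|\big\{h^2(p,\hat\theta_{J\cup J'})+h^2(q,\hat\theta_{J\cup J'})\big\}\ge\tfrac12|n'|\,h^2(p,q).$$
This proves the lemma. $\square$

We now turn to the theorem itself. Before any round, the completed part of the current batch consists of at most $m-1$ frequent symbols. Lemma A.2 and (3.2) show that all proposals are probability vectors with positive entries.

Prediction and merging preserve the total weight. Monitoring does not increase it, and the renewal in round $t$ adds $\pi_t$. Hence every weight is at most one.

We prove (3.4) by induction on $|I|$. The constant obtained below depends only on $k$. As $(k+1)/2<k$, we can choose $T_0$ such that the right-hand side of (3.4) is at most $H$. Let $I=[s,t]$ and $\theta=\hat\theta_I$. We may assume $R_I(\theta)>0$. By the induction hypothesis, which is void if $|I|=1$, Proposition 2.2 applies to $I$ and $\theta$.

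Call the expert created in round $s$ the *carrier*. Whenever the carrier is removed by a renewal or by merging, the expert which receives its weight becomes the carrier. The starting time of the carrier is always at least $s$. Its deletion in a round up to $t$ would thus require nonempty adjacent intervals $J,J'\subset I$ with $\Lambda(J,J')>4H$, which Proposition 2.2 excludes.

Let $w$ and $n$ be the current weight and count vector of the carrier, and consider
$$V=\log w+F_\theta(n).$$
Initially $V\ge\log\pi_s$. After round $t$ we have $V\le\frac{k-1}{2}\log|I|+C$ by (A.2). In a round $u$ with a short-term carrier, the prediction step changes $V$ by exactly $\log(\theta_{y_u}/x_{u,y_u})$, which is the regret of this round. We now bound the three other contributions to $R_I(\theta)$ minus the total increment of $V$.

*(i) Renewal.* A short-term expert of order $i$ lives for $b^i$ rounds, and its successor is long-term or has order at least $i$. Among $b$ consecutive multiples of $b^i$ one is a multiple of $b^{i+1}$. So there are at most $110b$ short-term carriers. A renewal does not decrease $w$, and by (A.2) it decreases $V$ by at most $\frac{k-1}{2}\log M+C$. The total is at most $Cb\log b$.

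*(ii) Merging.* An expert of rank $i$ arises from $2^i$ different experts of rank zero, so ranks do not exceed $\log_2T$. Each merger involving the carrier raises its rank. If the carrier is the younger expert, then $V$ increases. Otherwise Lemma A.3 and Proposition 2.2 show that $V$ decreases by at most $40\sqrt\varepsilon H+2k\varepsilon\le C/b$. The total is at most $Cb$.

*(iii) Truncation.* Let $B$ be the intersection of $I$ with a batch in which the carrier is long-term. Long-term experts are created and merged only in the first round of a batch, so $B$ is an initial part of this batch and has a single carrier. During $B$ the prediction steps change $V$ by
$$R_B(\theta)+\log\frac{\tilde P_n((y_u)_{u\in B})}{P_n((y_u)_{u\in B})},$$
where $n$ is the count vector at the beginning of $B$. By Lemma A.2 the last term vanishes if $|B|\le3$. Otherwise it is at least $-CHm^{9/2}\nu^{-3/2}$, where $\nu=n_a\ge N$ for some symbol $a$ occurring in $B$.

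The count of this symbol increases during $B$. Therefore, for a fixed expert, each pair $(a,\nu)$ belongs to at most one batch. By (ii) there are at most $1+\log_2T$ long-term carriers, and the total is at most
$$(1+\log_2T)\,CHm^{9/2}\,k\sum_{\nu\ge N}\nu^{-3/2}\le Cb^{49}N^{-1/2}=C/b .$$

Combining these estimates we obtain
$$R_I=R_I(\theta)\le\frac{k-1}{2}\log|I|+\log\frac1{\pi_s}+Cb\log b ,$$
which proves (3.4). $\square$

### Proof of Theorem 3.4

There is at most one short-term expert of each order, so these experts require $O(1)$ operations per round.

After merging there is at most one long-term expert for each pair of rank and level. The number of such pairs is at most
$$(1+\log_2T)\big(1+\varepsilon^{-1}k\log(2T+1)\big)\le Cm .$$
At most one long-term expert is added before the next merging step. This proves the bound on the memory.

During a batch beginning in round $\tau$ we do not visit the long-term experts. We maintain only the counts of the batch and of the epoch, and the products $\prod_{u=\tau}^{t-1}\vartheta_{y_u}$ and $\prod_{u=\tau}^{t-1}x_{u,y_u}$. The weight updates telescope, so the contribution of the long-term experts to $\sum wq_a$ in round $t$ is the expression (3.5) for the word $y_\tau\dots y_{t-1}a$, divided by $\prod_{u=\tau}^{t-1}x_{u,y_u}$. Summation over $a$ gives their total weight. Thus $x_t$ is computed with $O(1)$ operations.

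Between two batches we update the weight and the counts of each long-term expert. The moments of order at most three of a Dirichlet distribution are explicit rational functions of its parameters. Hence this update, by (3.5) for a single expert, takes $O(1)$ operations per expert, and so does the computation of the new coefficients $c_\gamma$.

For merging we insert the experts into a table indexed by rank and level. Each collision removes one expert, so this takes $O(m)$ operations. One evaluation of (3.3) also takes $O(m)$ operations. There is one evaluation per batch and one more per deletion, and the first $t$ rounds contain at most $t/M+1$ deletions.

It remains to count the batches. If a batch is ended by a symbol which is not frequent, then this is one of the first $N$ occurrences of the symbol in the epoch. The number of batches begun in the first $t$ rounds is therefore at most
$$(t/M+1)(kN+1)+t/m+1 .$$
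As $M=Nm$, multiplication by $Cm$ gives the bound $C(t+M)$. $\square$

### Proof of Theorem 4.2

We may assume $0\in\Theta$ and $D=G=1$. We first show that for all $t$ and $\theta\in\Theta$
$$|\xi_t|\le1,\qquad v_t^\top\xi_t\le0,\qquad g_t^\top(x_t-\theta)\le3\,(1,\theta)^\top\xi_t . \tag{A.5}$$
If $\lambda_t\le0$, all three statements are immediate. If $\lambda_t>0$, then $|\xi_t|\le2\sqrt2/3$ and
$$3v_t^\top\xi_t=-\lambda_t\,|z_t/\lambda_t-x_t|\,(g_t+e_t)^\top e_t\le0,$$
because $|g_t|\le1$. Moreover $3(1,\theta)^\top\xi_t=(g_t+e_t)^\top(x_t-\theta)$, and $e_t^\top(x_t-\theta)\ge0$ by the characterization of the projection. This proves (A.5).

The eigenvalues of the Hessian of $\Psi_j$ at $X$ are $\eta_j^2\cosh(\eta_j|X|)$ and $\eta_j\sinh(\eta_j|X|)/|X|$, with the continuous extension at $X=0$. Both are at most $\eta_j^2\Psi_j(X)$. For $|\Delta|\le2^j$ we have $\Psi_j(X+\Delta)\le e^{1/2}\Psi_j(X)$, and Taylor's formula gives
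$$\Psi_j(X+\Delta)\le\Psi_j(X)+\nabla\Psi_j(X)^\top\Delta+\eta_j^2\Psi_j(X)|\Delta|^2 . \tag{A.6}$$

For a block $B$ at scale $j$ which begins with round $s+1$ define
$$W_B(t)=8^{-\ell_j}+\sum_{\tau\in B,\ \tau\le t}(v^{(j)}_\tau)^\top\xi_\tau .$$
We claim that for all $t$ in the $i$-th batch of $B$
$$W_B(t)\ge c_{j,i}\,\Psi_j(S_t-S_s). \tag{A.7}$$
Let the batch begin with round $u+1$, and put $X=S_u-S_s$ and $\Delta=S_t-S_u$. We have $W_B(u)\ge c_{j,i-1}\Psi_j(X)$, with equality if $i=1$ and by induction otherwise. Further
$$2\sum_{\tau=u+1}^t(S_{\tau-1}-S_u)^\top\xi_\tau=|\Delta|^2-\sum_{\tau=u+1}^t|\xi_\tau|^2\ge|\Delta|^2-2^j .$$
By (4.1) it follows that
$$W_B(t)\ge c_{j,i}\Big\{(1+2^j\eta_j^2)\Psi_j(X)+\nabla\Psi_j(X)^\top\Delta+\eta_j^2\Psi_j(X)\big(|\Delta|^2-2^j\big)\Big\},$$
and (A.6) yields (A.7). In particular $W_B(t)>0$ for all blocks and all $t$.

There are at most $4^{\ell_j-1}$ blocks at scale $j$. Summing over the blocks of all scales and using (A.5), we obtain
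$$\sum_BW_B(t)\le\sum_{\ell\ge1}4^{\ell-1}8^{-\ell}+\sum_{\tau\le t}v_\tau^\top\xi_\tau\le\frac14 .$$
A block contains at most $2^j\ell_j$ batches, so $c_{j,i}\ge8^{-\ell_j}e^{-\ell_j/4}$. Together with (A.7) and $\cosh x\ge e^x/2$ this gives, for every $t\in B$,
$$|S_t-S_s|\le2^{j+1}\ell_j\big(\log8+\tfrac14\big)\le5\sqrt{n_j\ell_j}. \tag{A.8}$$

Now fix an interval $I$ and let $j$ be the smallest index with $n_j\ge|I|$. It exists because $n_{j^*}\ge T$. From $4^{j^*}<4T$ we get
$$4^{\ell_j-1}=\frac{4^{j^*}\ell_j}{n_j}\le\frac{4T\ell_j}{|I|}.$$
As $\ell_j\le2^{\ell_j-1}$, this implies $\ell_j\le\log_2(8T/|I|)$.

If $j=0$, then $|I|\le\ell_0$ and $|\sum_{t\in I}\xi_t|\le|I|\le\sqrt{|I|\ell_0}$. If $j\ge1$, then $n_j\le4n_{j-1}<4|I|$. In this case $I$ meets at most two blocks of scale $j$, so $\sum_{t\in I}\xi_t$ is a signed sum of at most three vectors of the form (A.8). In both cases
$$\Big|\sum_{t\in I}\xi_t\Big|\le30\sqrt{|I|\log_2(8T/|I|)} .$$
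By convexity and (A.5) we have $R_I\le3\sqrt2\,|\sum_{t\in I}\xi_t|$. The regret bound follows since $90\sqrt2<128$.

Finally, (4.1) has the form $v_t^{(j)}=\alpha_j+\beta_jS_{t-1}$, where the vector $\alpha_j$ and the scalar $\beta_j$ are constant during a batch of scale $j$. For each scale we store $\alpha_j$, $\beta_j$ and the partial sum at the beginning of the current block. We also store $\sum_j\alpha_j$ and $\sum_j\beta_j$. Then $v_t$ is obtained with $O(d)$ operations, and the beginning of a batch at one scale requires $O(d)$ operations. The scales at which a batch begins in round $t$ are those for which $2^j$ divides $t-1$. They form an initial segment, so the other scales need not be visited. The total number of batches is $\sum_j\lceil T/2^j\rceil\le2T+j^*+1$, which completes the proof. $\square$

### Proof of Proposition 4.3

Put $L=\log(T/n)\ge4\log(32A)$ and $\delta=\sqrt{L/(64n)}\le1/8$. Under $\mathbb P$ let the $g_t$ be independent with mean $\delta$. Then
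$$\delta\sum_{t=1}^T\mathbb E_{\mathbb P}x_t=\mathbb E_{\mathbb P}R_{[1,T]}(0)\le A\sqrt T .$$
There are at least $T/(2n)$ disjoint intervals of length $n$. One of them, say $I$, satisfies $\sum_{t\in I}\mathbb E_{\mathbb P}x_t\le2nA/(\delta\sqrt T)$. For the event $E=\{\sum_{t\in I}x_t\ge n/2\}$, Markov's inequality gives
$$\mathbb P(E)\le\frac{4A}{\delta\sqrt T}\le32Ae^{-L/2}\le e^{-L/4}.$$
Let $\mathbb Q$ be obtained from $\mathbb P$ by changing the mean to $-\delta$ on $I$. Then
$$\mathrm{KL}(\mathbb Q\,\|\,\mathbb P)=n\delta\log\frac{1+\delta}{1-\delta}\le4n\delta^2=\frac L{16}.$$
The data processing inequality yields $\mathbb Q(E)\,L/4\le L/16+\log2$, and so $\mathbb Q(E)\le1/2$. Consequently
$$\mathbb E_{\mathbb Q}R_I(1)=\delta\,\mathbb E_{\mathbb Q}\sum_{t\in I}(1-x_t)\ge\frac{\delta n}{4}=\frac{\sqrt{nL}}{32},$$
and some sequence of losses attains at least this value. $\square$
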